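\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\OneInThree}{1-in-3}
\DeclareMathOperator{\NAE}{NAE-3}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ex}{E}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\dist}{dist}
\newcommand{\relstr}[1]{\mathbb{#1}}

\begin{document}

\title{Finite Promise Problems Outgrow Homogeneous Templates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The promise problem (1-in-3-SAT, Not-All-Equal-3-SAT) can be solved in polynomial time by relaxing it to linear equations over the integers. Barto proved that no tractable finite-domain Constraint Satisfaction Problem (CSP) can take over the role of the integers, unless P=NP, and asked whether the same holds for $\omega$-categorical CSPs. We prove that it holds for all first-order reducts of homogeneous structures in a finite relational signature, which include all templates of the Bodirsky--Pinsker conjecture, and for all $\omega$-categorical structures without the independence property. The main step is an NP-hardness criterion for finite promise problems, which we derive from the recent 4-to-1 Games Theorem.
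\end{abstract}

\section{Introduction}

Suppose that we receive a list of triples of variables, with the promise that zeros and ones can be assigned to the variables so that each triple gets exactly one 1. Finding such an assignment is NP-hard. It is easy, however, to find an assignment under which no triple is constant~\cite{BG21}. We solve the equations $x+y+z=1$, one for each triple, over the integers, and we assign 1 to the variables whose value is positive.

This algorithm leaves the finite world, and Barto~\cite{Bar19} proved that every reduction of its kind has to do so. He also asked how far one has to go. Many infinite structures are so symmetric that they behave almost like finite ones, and one of them might conceivably replace the integers. We rule this out for two large classes of such structures. The precise statement is Theorem~\ref{thm:main}, which we give after some background.

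\subsection{Constraint Satisfaction Problems}

For a relational structure $\relstr{C}$ of finite signature, called the \emph{template}, $\CSP(\relstr{C})$ asks whether a given finite structure has a homomorphism to $\relstr{C}$. The two satisfiability problems above have the templates
\begin{align*}
\OneInThree &= (\{0,1\};\ \{(1,0,0),(0,1,0),(0,0,1)\}),\\
\NAE &= (\{0,1\};\ \{0,1\}^3\setminus\{(0,0,0),(1,1,1)\}).
\end{align*}
A CSP with a finite template is in P or NP-complete~\cite{Bul17,Zhu20}. The theory behind this dichotomy extends in part to \emph{$\omega$-categorical} templates, whose automorphism groups have finitely many orbits of $n$-tuples for every $n$; see~\cite{Bod21}.

The most studied of these templates are the first-order reducts of homogeneous structures in a finite relational signature. Examples are the structures definable in $(\mathbb{Q};<)$, in the random graph, or in the random partial order. Bodirsky and Pinsker conjectured that the dichotomy persists when the homogeneous structure is also finitely bounded, that is, when its finite substructures are described by finitely many forbidden ones~\cite{BPP21}.

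Model theory suggests a second restriction, the absence of the independence property (NIP). The $\omega$-categorical NIP structures include the vector spaces over finite fields and all other stable $\omega$-categorical structures. Their CSPs are varied enough to include undecidable ones~\cite{BBHS26}.

\subsection{Promise CSPs}

Given structures $\relstr{A}\to\relstr{B}$, the \emph{Promise CSP}, $\PCSP(\relstr{A},\relstr{B})$, is the problem of distinguishing inputs that map to $\relstr{A}$ from inputs that do not even map to $\relstr{B}$. A \emph{sandwich} is a structure $\relstr{D}$ with $\relstr{A}\to\relstr{D}\to\relstr{B}$, and any algorithm for $\CSP(\relstr{D})$ solves the promise problem. Our opening algorithm uses the sandwich $(\mathbb{Z};x+y+z=1)$. More generally, $\PCSP(\relstr{A},\relstr{B})$ reduces to $\CSP(\relstr{C})$ whenever $\relstr{C}$ \emph{pp-constructs} $(\relstr{A},\relstr{B})$; see Section~\ref{sec:prelim}.

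Barto's theorem~\cite{Bar19,BBKO21} says that a finite structure which pp-constructs $(\OneInThree,\NAE)$ has an NP-complete CSP. Asimi and Barto~\cite{AB21} proved the same for several other Boolean promise problems. The only extension to infinite templates that we know of is due to Guzm\'an-Pro~\cite{GP24}. He treats sandwiches whose CSP is expressible in the logic GMSNP, by showing that they can be replaced with finite sandwiches. Such CSPs form a subclass of those in the Bodirsky--Pinsker conjecture~\cite{BKS20}.

No such replacement is available for the whole class. Mottet~\cite{Mot25} and Pinsker, Rydval, Sch\"obi, and Spiess~\cite{PRSS25} found finite PCSPs that have a tractable sandwich within the scope of the conjecture but, unless P=NP, no tractable finite sandwich.

\subsection{Homogeneous templates do not suffice}

Barto asked whether every $\omega$-categorical structure that pp-constructs $(\OneInThree,\NAE)$ has an NP-hard CSP. Our main result answers the question for both classes described above.

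\begin{theorem}\label{thm:main}
Let $\relstr{C}$ be a countable structure that pp-constructs $(\OneInThree,\NAE)$. Suppose that
\begin{enumerate}
\item[(i)] $\relstr{C}$ is a first-order reduct of a homogeneous structure in a finite relational signature, or
\item[(ii)] $\relstr{C}$ is $\omega$-categorical and NIP.
\end{enumerate}
Then $\CSP(\relstr{C})$ is NP-hard.
\end{theorem}

Finite structures satisfy both (i) and (ii), so Barto's theorem is a special case. Item (i) covers every template of the Bodirsky--Pinsker conjecture, and the problem is then NP-complete. In (ii) we cannot omit $\omega$-categoricity, unless P=NP, since $(\mathbb{Z};x+y+z=1)$ is NIP. The question for arbitrary $\omega$-categorical structures remains open.

Barto's proof composes cyclic polymorphisms~\cite{BK12}, which infinite templates need not have. We replace them with a hardness result for finite promise problems. A \emph{symmetric ternary structure} is a structure $\relstr{P}=(P;R)$ whose relation $R\subseteq P^3$ is invariant under permuting coordinates.

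\begin{definition}
Let $\relstr{P}=(P;R)$ be a symmetric ternary structure. A map $\ell\colon P\to\mathbb{R}$ is \emph{linear} if $\ell(x)+\ell(y)+\ell(z)$ has the same value for all $(x,y,z)\in R$. The structure is \emph{nonlinear} if all its linear maps are constant. It is \emph{complemented} if it has an element $0$ such that for every $u\in P$ there is $\bar u\in P$ with $(0,u,\bar u)\in R$.
\end{definition}

\begin{theorem}\label{thm:nonlinear}
Let $\relstr{P}\to\NAE$ be a finite symmetric ternary structure that is complemented and nonlinear. Then $\PCSP(\relstr{P},\NAE)$ is NP-hard.
\end{theorem}

The closest earlier result is the classification of $\PCSP(\relstr{P},\NAE)$ by Ciardo, Kozik, Krokhin, Nakajima, and \v{Z}ivn\'y~\cite{CKKNZ24} for symmetric $\relstr{P}$ in which no triple has three distinct entries. They do not need complements, but the structures that arise in our proof may contain such triples.

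Both theorems depend on the 4-to-1 Games Theorem of Fei, Minzer, and Wang~\cite{FMW26}, which settles a conjecture of Khot~\cite{Kho02a} and is at present a preprint. The 2-to-1 theorem announced in~\cite{OAI26} would serve equally well. The combination of such games with the invariance principle goes back to Dinur, Mossel, and Regev~\cite{DMR09}.

\section{Preliminaries}\label{sec:prelim}

This section fixes the terminology and states the external results that we use. All structures are finite or countably infinite and have a finite relational signature. We refer to~\cite{BBKO21,Bod21,OD14} for more background.

\subsection{PCSP}

We write $\relstr{A}\to\relstr{B}$ if there is a homomorphism from $\relstr{A}$ to $\relstr{B}$. A \emph{polymorphism} of $(\relstr{A},\relstr{B})$ is a homomorphism $f\colon\relstr{A}^I\to\relstr{B}$, where $I$ is a nonempty finite set of \emph{coordinates}. For a map $\pi\colon I\to I'$, the \emph{minor} $f^\pi\colon\relstr{A}^{I'}\to\relstr{B}$ is the polymorphism given by $f^\pi(x)=f(x\circ\pi)$. We call $\pi$ \emph{4-to-1} if every element of $I'$ has at most four preimages. For a ternary relation $R$, the notation $(x,y,z)\in R^I$ means that $(x_t,y_t,z_t)\in R$ for all $t\in I$.

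\subsection{Constructions and symmetry}\label{subsec:constr}

A \emph{pp-power} of $\relstr{C}$ is a structure with domain $C^m$ whose relations, read as relations on $C$, are defined in $\relstr{C}$ by existentially quantified conjunctions of atomic formulas. Its CSP reduces to $\CSP(\relstr{C})$ in polynomial time. We say that $\relstr{C}$ \emph{pp-constructs} $(\relstr{A},\relstr{B})$ if some pp-power $\relstr{D}$ of $\relstr{C}$ satisfies $\relstr{A}\to\relstr{D}\to\relstr{B}$. This is equivalent to the usual definition by a sequence of constructions~\cite{BOP18,Bar19}.

A structure is \emph{homogeneous} if all isomorphisms between its finite substructures extend to automorphisms. A \emph{first-order reduct} of a structure has the same domain and first-order definable relations. We only need the following consequence of homogeneity.

\begin{definition}
Let $r\geq2$. A permutation group is \emph{$r$-ary} if, for every $n$, it has finitely many orbits of $n$-tuples, and two $n$-tuples lie in the same orbit whenever their restrictions to every set of at most $r$ positions do.
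\end{definition}

If a homogeneous structure has finitely many relations, all of arity at most $r$, then its automorphism group is $r$-ary. This group also acts by automorphisms on every first-order reduct.

A formula $\varphi(x;y)$, where $x$ and $y$ are tuples of variables, \emph{shatters} the tuples $a_1,\dots,a_m$ if for every $S\subseteq\{1,\dots,m\}$ there is a tuple $b$ with $S=\{j:\varphi(a_j;b)\}$. A structure is \emph{NIP} if no first-order formula shatters arbitrarily many tuples.

Let $\relstr{C}$ be as in Theorem~\ref{thm:main}, and let $\relstr{D}=(C^m;R)$ be a pp-power with $\OneInThree\to\relstr{D}\to\NAE$. Intersecting $R$ with its permuted copies, we may assume that $\relstr{D}$ is symmetric. An $r$-ary group on $C$ acts as an $r$-ary group on $C^m$. If $\relstr{C}$ is $\omega$-categorical and NIP, then so is $\relstr{D}$, since automorphisms of $\relstr{C}$ act on $\relstr{D}$ and formulas over $\relstr{D}$ translate to formulas over $\relstr{C}$. It is therefore enough to consider symmetric sandwiches.

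We will use the partition form of the Graham--Rothschild theorem.

\begin{theorem}[\cite{GR71}]\label{thm:GR}
For all positive integers $s\leq m$ and $c$ there is $M$ with the following property. If the partitions of $\{0,\dots,M\}$ into $s$ nonempty blocks are colored with $c$ colors, then there is a partition into $m$ nonempty blocks all of whose coarsenings with $s$ blocks have the same color.
\end{theorem}

\subsection{4-to-1 games}

A \emph{4-to-1 game} is a bipartite multigraph with a probability distribution on its edges. Each vertex $v$ has a set $\Sigma_v$ of labels, and each edge from a left vertex $v$ to a right vertex $u$ carries a 4-to-1 map $\pi\colon\Sigma_v\to\Sigma_u$. A labeling satisfies the edge if $\pi$ sends the label of $v$ to the label of $u$. The \emph{value} of the game is the maximum, over all labelings, of the probability that a random edge is satisfied.

\begin{theorem}[\cite{FMW26}]\label{thm:games}
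For every $\varepsilon>0$ there is $k$ such that it is NP-hard to distinguish 4-to-1 games of value $1$ from those of value at most $\varepsilon$, when all label sets have size at most $k$.
\end{theorem}

The next lemma is the form in which we apply this theorem. It combines Khot's smoothing construction~\cite{Kho02b} with the standard long code reduction, and is a variant of the injective hardness condition of Banakh and Kozik~\cite{BK24}.

\begin{lemma}\label{lem:criterion}
Let $\relstr{A}\to\relstr{B}$ with $\relstr{A}$ finite, and let $K$ be an integer. Suppose that every polymorphism $f$ of $(\relstr{A},\relstr{B})$ is assigned a set $L(f)$ of at most $K$ of its coordinates, so that
\[
\pi(L(f))\cap L(f^\pi)\neq\emptyset
\]
whenever $\pi$ is 4-to-1 and injective on $L(f)$. Then $\PCSP(\relstr{A},\relstr{B})$ is NP-hard.
\end{lemma}

\begin{proof}
Take a game from Theorem~\ref{thm:games} with $\varepsilon=1/(3K^2)$, and let $N=K^2$. We form a new game by describing its random edge. Choose independent edges $(v_1,u_1),\dots,(v_N,u_N)$ and a uniform $j\in\{1,\dots,N\}$. Join $(v_1,\dots,v_N)$ to the tuple in which $v_j$ is replaced by $u_j$. Labels are tuples of labels. The map on the new edge acts as the map of $(v_j,u_j)$ in position $j$ and as the identity elsewhere, so it is 4-to-1.

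Value $1$ is preserved. The value does not increase, since fixing $j$ and the other $N-1$ edges turns a labeling of the new game into a labeling of the old one. Moreover, given the left vertex, $j$ is uniform, and two distinct labels can have the same image only if they differ in position $j$ alone. Any two fixed labels are therefore identified with probability at most $1/N$.

Now take a copy of $\relstr{A}^{\Sigma_v}$ for each vertex $v$ of the new game. For each edge $(v,u)$ with map $\pi$, identify $x\in A^{\Sigma_u}$ with $x\circ\pi\in A^{\Sigma_v}$. If the game has value $1$, evaluation at the labels of a satisfying labeling maps the resulting structure to $\relstr{A}$.

Conversely, a homomorphism to $\relstr{B}$ gives polymorphisms $f_v$ with $f_u=f_v^\pi$ on every edge. The map of a random edge is injective on $L(f_v)$ with probability at least $1-\binom K2/N\geq1/2$. The sets $L(f)$ are nonempty, by the hypothesis for $\pi=\mathrm{id}$. Choosing the label of each $v$ uniformly from $L(f_v)$ then shows that the value is at least $1/(2K^2)>\varepsilon$.
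\end{proof}

\subsection{Functions on product spaces}

Let $p$ be a distribution with full support on a finite set $P$. Every $h\colon P^I\to\mathbb{R}$ has an orthogonal \emph{Efron--Stein decomposition} $h=\sum_{S\subseteq I}h_S$ in $L^2(p^I)$, where $h_S$ depends only on the coordinates in $S$ and has mean zero in each of them. For $0<\gamma<1$ put
\[
T_\gamma h=\sum_S(1-\gamma)^{|S|}h_S,\qquad \Inf_t(h)=\sum_{S\ni t}\|h_S\|^2 .
\]
If $h$ has values in $[0,1]$, then so does $T_\gamma h$, and $\sum_t\Inf_t(T_\gamma h)\leq1/\gamma$. We call $h$ \emph{$(\gamma,\tau)$-regular} if $\Inf_t(T_\gamma h)\leq\tau$ for all $t\in I$. We need three standard facts.

\begin{theorem}\label{thm:analysis}
\leavevmode
\begin{enumerate}
\item[(a)] \cite[Section~2]{Mos10} Let the pairs $(x_t,y_t)$, $t\in I$, be independent and identically distributed on a finite set. Suppose that any function of $x_t$ and any function of $y_t$ have correlation at most $\rho$. Then, for all $h$ and $h'$, we have $\Ex h_S(x)h'_{S'}(y)=0$ if $S\neq S'$, and $|\Ex h_S(x)h'_S(y)|\leq\rho^{|S|}\|h_S\|\|h'_S\|$.

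\item[(b)] (Invariance principle \cite[Theorem~3.20]{MOO10}) For every $p$ and all $\gamma,\beta\in(0,1)$ there is $\tau>0$ such that the following holds for every $I$ and every $(\gamma,\tau)$-regular $h\colon P^I\to[0,1]$. Take an orthonormal basis $1,\chi_1,\dots,\chi_{|P|-1}$ of $L^2(p)$, and write $T_\gamma h$ as a polynomial $Q$ in the variables $\chi_a(x_t)$ whose monomials contain at most one variable for each $t$. If $G$ is a vector of independent standard Gaussians, then $\Ex\dist(Q(G),[0,1])^2\leq\beta^2$.

\item[(c)] (Reverse hypercontractivity \cite{Bor82}) Let $H$ and $Z$ be independent standard Gaussian vectors in $\mathbb{R}^N$, let $\phi\colon\mathbb{R}^N\to[0,1]$ be measurable, and let $0<\lambda<1$. Then $\psi(u)=\Ex\phi(\sqrt{1-\lambda}\,u+\sqrt\lambda\,Z)$ satisfies
\[
\Ex\log\psi(H)\ \geq\ \lambda^{-1}\log\Ex\phi(H)^\lambda\ \geq\ \lambda^{-1}\log\Ex\phi(H).
\]
\end{enumerate}
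\end{theorem}

\section{Linearity is necessary}\label{sec:nonlinear}

In this section we prove Theorem~\ref{thm:nonlinear}. Fix $\relstr{P}=(P;R)$ as in that theorem, fix a complement $\bar u$ for each $u\in P$, and put $1=\bar0$. Then $(0,0,1)\in R$, so $\relstr{P}$ contains the three triples of $\OneInThree$.

We will show that every polymorphism of $(\relstr{P},\NAE)$ can be nearly forced to take either value by fixing a bounded number of coordinates, when the remaining inputs are random and mostly equal to $0$. Subsection~\ref{subsec:marginals} builds a chain of distributions $p_0,\dots,p_n$ on $P$, where $p_0$ is concentrated on $0$. Subsection~\ref{subsec:regular} contains the analytic step, and Subsection~\ref{subsec:cert} uses it to move along the chain from $p_{n/3}$ to $p_0$. In Subsection~\ref{subsec:meet} we verify the hypothesis of Lemma~\ref{lem:criterion}.

\subsection{Marginals can be moved}\label{subsec:marginals}

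Nonlinearity enters the proof only through the following observation.

\begin{lemma}\label{lem:three}
If $\ell_1(x)+\ell_2(y)+\ell_3(z)$ is constant on $R$, then each of the maps $\ell_1,\ell_2,\ell_3\colon P\to\mathbb{R}$ is constant.
\end{lemma}

\begin{proof}
Comparing $(0,u,\bar u)$ with $(u,0,\bar u)$, we see that $\ell_2-\ell_1$ is constant. By symmetry, so is $\ell_3-\ell_1$. Hence $\ell_1$ is linear, and therefore constant.
\end{proof}

Let $\nu$ be the marginal of the uniform distribution on $R$, and let $\delta_u$ be the point mass at $u$. For a positive integer $n$ and $0\leq i\leq n$, put
\[
p_i=\frac15\,\nu+\frac45\Big(\frac in\,\delta_1+\frac{n-i}{n}\,\delta_0\Big).
\]
These distributions have full support, and $p_0(0)\geq4/5$. We call $(i,j,k)\in\{0,\dots,n\}^3$ \emph{feasible} if $|i+j+k-n|\leq1$.

\begin{lemma}\label{lem:marginals}
There is a multiple $n$ of $3$ such that, for every feasible $(i,j,k)$, some distribution $\mu_{ijk}$ with support $R$ has the marginals $p_i,p_j,p_k$. For $i=j=k=n/3$ it can be chosen invariant under permuting coordinates.
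\end{lemma}

\begin{proof}
If $i+j+k=n$, take the uniform distribution on $R$ with weight $1/5$, and the triples $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ with weights $4i/(5n)$, $4j/(5n)$, $4k/(5n)$.

Next, consider the linear map that sends a signed measure on $R$ of total mass zero to its three marginals. It is onto the triples of signed measures of total mass zero. Otherwise its image would be annihilated by maps $\ell_1,\ell_2,\ell_3$ that are not all constant, contrary to Lemma~\ref{lem:three}. Thus some signed measure $\sigma$ on $R$, independent of $n$, has the marginals $\delta_1-\delta_0$, $0$, $0$.

Adding $\pm4\sigma/(5n)$, with its coordinates suitably permuted, changes any chosen one of the indices $i,j,k$ by $\pm1$. For large $n$ all probabilities remain positive, because they were at least $1/(5|R|)$.
\end{proof}

We fix $n$ and the distributions $\mu_{ijk}$. We write $\Ex_i$ for expectation under $p_i^I$, and $\Pr_{ijk}$ for probability over $(x,y,z)$ drawn from $\mu_{ijk}^I$.

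\begin{lemma}\label{lem:variance}
There is $\lambda\in(0,1)$ such that, for every feasible $(i,j,k)$, every $I$, and all $f_1,f_2,f_3\colon P^I\to\mathbb{R}$, we have under $\mu_{ijk}^I$
\[
\Var\big(f_1(x)+f_2(y)+f_3(z)\big)\geq\lambda\big(\Var f_1(x)+\Var f_2(y)+\Var f_3(z)\big).
\]
\end{lemma}

\begin{proof}
For $|I|=1$ both sides are quadratic forms on the triples of functions modulo constants. The left one is positive definite by Lemma~\ref{lem:three}, and there are finitely many feasible triples, so a suitable $\lambda$ exists.

In general, reveal the triples $(x_t,y_t,z_t)$ one at a time, and consider the martingale differences of $f_1(x)$, $f_2(y)$, $f_3(z)$. Conditioned on the past, the three differences at step $t$ are mean-zero functions of $x_t$, $y_t$, $z_t$, respectively. Apply the case $|I|=1$ to them, take expectations, and sum over $t$.
\end{proof}

In particular, setting one of the three functions to zero, we see that functions of two different positions have correlation at most $1-\lambda$.

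\subsection{Regular triples are biased}\label{subsec:regular}

Fixing coordinates will destroy the symmetry between the three positions, so we work with three functions in place of one polymorphism.

\begin{definition}
A \emph{proper triple} on $I$ consists of functions $f_1,f_2,f_3\colon P^I\to\{0,1\}$ such that $f_1(x)$, $f_2(y)$, $f_3(z)$ are not all equal for any $(x,y,z)\in R^I$. A \emph{restriction of size $|J|$} is obtained by choosing $J\subseteq I$ and $(a,b,c)\in R^J$, and substituting $a$, $b$, $c$ for the coordinates in $J$ of $f_1$, $f_2$, $f_3$, respectively.
\end{definition}

A restriction is a proper triple on $I\setminus J$. We usually abbreviate $f_1(x)$, $f_2(y)$, $f_3(z)$ to $f_1$, $f_2$, $f_3$.

The next proof uses the fact, exploited by Kalai~\cite{Kal02}, that the not-all-equal predicate has degree two. The treatment of the influential coordinates of $f_1$ follows Mossel~\cite{Mos10}.

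\begin{lemma}\label{lem:gauss}
For every $\varepsilon\in(0,1)$ there are $\gamma,\tau\in(0,1)$ with the following property. Let $(i,j,k)$ be feasible and let $f_1,f_2,f_3$ be a proper triple in which $f_2$ and $f_3$ are $(\gamma,\tau)$-regular with respect to $p_j$ and $p_k$. If $\Ex_jf_2\geq\varepsilon$ and $\Ex_kf_3\geq\varepsilon$, then $\Ex_if_1<\varepsilon$.
\end{lemma}

\begin{proof}
Put $c=(\varepsilon/2)^{3/\lambda}$, $\gamma=c\lambda/24$, and $\beta=c/36$. Let $\tau_0\in(0,1)$ be a bound from Theorem~\ref{thm:analysis}(b) that works for $\gamma$, $\beta$, and all of $p_0,\dots,p_n$. Choose $0<\tau\leq\tau_0$ with $2\sqrt{\tau/(\gamma\tau_0)}\leq c/4$.

Suppose that all three means are at least $\varepsilon$. For random variables $h_1,h_2,h_3$ define
\begin{align*}
\Phi(h_1,h_2,h_3)&=\Ex\big[h_1h_2h_3+(1-h_1)(1-h_2)(1-h_3)\big]\\
&=1-\sum_s\Ex h_s+\sum_{s<s'}\Ex h_sh_{s'} .
\end{align*}
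Under $\mu_{ijk}^I$ we have $\Phi(f_1,f_2,f_3)=0$. We modify the three variables in several steps.

First, replace $f_s$ by $g_s=T_\gamma f_s$. The means do not change. By Theorem~\ref{thm:analysis}(a) and the Cauchy--Schwarz inequality, each of the three products changes in expectation by at most
\[
\max_{m\geq0}\,\big(1-(1-\gamma)^{2m}\big)(1-\lambda)^m\leq2\gamma/\lambda .
\]
So $\Phi$ changes by at most $c/4$.

Second, let $J=\{t:\Inf_t(g_1)>\tau_0\}$, so that $|J|\leq1/(\gamma\tau_0)$. Average $f_1$ over the coordinates in $J$. The result is a $(\gamma,\tau_0)$-regular function with values in $[0,1]$ and the same mean. The effect on $g_1$ is to delete the components $(g_1)_S$ with $S\cap J\neq\emptyset$. For $s=2,3$, this changes $\Ex g_1g_s$ by at most
\[
\Big(\sum_{t\in J}\Inf_t(g_s)\Big)^{1/2}\leq\sqrt{|J|\tau}.
\]
So $\Phi$ again changes by at most $c/4$.

Third, write each $g_s$ as a polynomial $Q_s$ as in Theorem~\ref{thm:analysis}(b). Replace the nonconstant basis functions of all three positions by a centered Gaussian vector $G=(G_1,G_2,G_3)$ with the same covariance matrix $\Sigma$. Each $G_s$ is standard, and Lemma~\ref{lem:variance} implies that $\Sigma-\lambda\,\mathrm{Id}$ is positive semidefinite. The variables $Q_s(G_s)$ have the same means and the same second moments, mixed ones included, as the $g_s$. Hence $\Phi$ does not change.

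Finally, let $\phi_s(G_s)$ be the point of $[0,1]$ nearest to $Q_s(G_s)$. By Theorem~\ref{thm:analysis}(b), the $L^2$-distance between the two is at most $\beta$, and both have norm at most $1$. This replacement changes $\Phi$ by at most $9\beta=c/4$. We conclude that
\[
\Ex\phi_1(G_1)\phi_2(G_2)\phi_3(G_3)\leq3c/4,\qquad \Ex\phi_s(G_s)\geq\varepsilon-\beta\geq\varepsilon/2 .
\]

On the other hand, we can write $G=\sqrt{1-\lambda}\,H+\sqrt\lambda\,Z$, where $Z$ is standard Gaussian and $H$ is an independent centered Gaussian vector with covariance $(\Sigma-\lambda\,\mathrm{Id})/(1-\lambda)$. The three blocks of $Z$ are independent, and each block $H_s$ is standard. Define $\psi_s$ from $\phi_s$ as in Theorem~\ref{thm:analysis}(c). That theorem and Jensen's inequality give
\[
\Ex\prod_s\phi_s(G_s)=\Ex\prod_s\psi_s(H_s)\geq\exp\Big(\sum_s\Ex\log\psi_s(H_s)\Big)\geq(\varepsilon/2)^{3/\lambda}=c,
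\]
a contradiction.
\end{proof}

Regularity can be arranged by the usual energy increment argument, as in~\cite{Jon16}.

\begin{lemma}\label{lem:regularize}
For all $\gamma,\tau,c\in(0,1)$ there is $K$ such that the following holds for every feasible $(i,j,k)$. A proper triple with $\Pr_{ijk}[f_2=f_3=1]\geq c$ has a restriction of size at most $K$ in which this probability is at least $c/2$, and in which $f_2$ and $f_3$ are $(\gamma,\tau)$-regular with respect to $p_j$ and $p_k$.
\end{lemma}

\begin{proof}
As long as one of $f_2,f_3$ is not regular, choose a coordinate $t$ that witnesses this, and restrict it to a random triple drawn from $\mu_{ijk}$. Fixing the coordinate $t$ of a function $h$ at random increases the expectation of $\|T_\gamma h\|^2$ by
\[
\big((1-\gamma)^{-2}-1\big)\Inf_t(T_\gamma h)\geq\gamma\Inf_t(T_\gamma h).
\]
Thus each step increases $\|T_\gamma f_2\|^2+\|T_\gamma f_3\|^2$ by at least $\gamma\tau$ in expectation. This quantity lies in $[0,2]$, so the expected number of steps is at most $2/(\gamma\tau)$. For $K\geq4/(\gamma\tau c)$, the process takes more than $K$ steps with probability at most $c/2$.

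The final value of $\Pr_{ijk}[f_2=f_3=1]$ has expectation at least $c$. It is therefore at least $c/2$ for some outcome with at most $K$ steps.
\end{proof}

\subsection{Sparse inputs have certificates}\label{subsec:cert}

We now move from the middle of the chain to its end. The idea of stepping through triples of indices with a prescribed sum comes from Barto's treatment of line segments~\cite{Bar19}. Here the sum may be off by one, and every step costs a bounded restriction.

\begin{lemma}\label{lem:walk}
For every $i\in\{0,\dots,n\}$ and $c\in(0,1)$ there is $K$ such that the following holds whenever $j+k=n-i$. A proper triple with $\Pr_{ijk}[f_2=f_3=1]\geq c$ has a restriction of size at most $K$ in which $\Ex_0f_1<1/100$.
\end{lemma}

\begin{proof}
We use induction on $i$, for all $c$ at once. Put $\varepsilon=\lambda c/100$ and take $\gamma,\tau$ from Lemma~\ref{lem:gauss}. After a bounded restriction given by Lemma~\ref{lem:regularize}, the functions $f_2$ and $f_3$ are $(\gamma,\tau)$-regular, and $\Ex_jf_2,\Ex_kf_3\geq c/2$. If $i=0$, then Lemma~\ref{lem:gauss} gives $\Ex_0f_1<\varepsilon$, and we are done.

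Let $i>0$. The triple $(i-1,j,k)$ is feasible, so Lemma~\ref{lem:gauss} gives $\Ex_{i-1}f_1<\varepsilon$. Since $f_2=f_3=0$ implies $f_1=1$, we obtain
\begin{equation}\label{eq:zeros}
\Pr\nolimits_{i-1,j',k'}[f_2=f_3=0]<\varepsilon\quad\text{for every feasible }(i-1,j',k').
\end{equation}
For $(j',k')=(j+1,k+1)$ this yields $\Ex_{j+1}f_2+\Ex_{k+1}f_3>1-\varepsilon$. One of the two terms is at least $1/3$. The two cases are symmetric, so assume that $\Ex_{j+1}f_2\geq1/3$.

We work under $\mu_{i-1,j+1,k}^I$ and put $b=\Ex_kf_3\geq c/2$. If $b\geq5/6$, then $\Pr[f_2=f_3=1]\geq1/6$. Otherwise, by Lemma~\ref{lem:variance},
\[
\Pr[f_2=f_3]=\Ex(f_2+f_3-1)^2\geq\Var(f_2+f_3)\geq\lambda b(1-b)\geq\lambda c/12,
\]
and (\ref{eq:zeros}) gives $\Pr[f_2=f_3=1]\geq\lambda c/24$. In both cases the induction hypothesis applies to $(i-1,j+1,k)$ with the constant $\lambda c/24$.
\end{proof}

\begin{proposition}\label{prop:cert}
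There is $K$ such that every polymorphism $f\colon\relstr{P}^I\to\NAE$ has a set $J_f\subseteq I$ of size at most $K$ and assignments $a_f^0,a_f^1\in P^{J_f}$ with
\[
\Pr[f(a_f^b,x)=b]\geq0.99\quad\text{for }b=0,1,
\]
where $x$ is drawn from $p_0^{I\setminus J_f}$.
\end{proposition}

\begin{proof}
Consider the proper triple $f,f,f$ under the symmetric distribution with $i=j=k=n/3$. The sum $S=f(x)+f(y)+f(z)$ takes values in $\{1,2\}$. Hence the mean of $f$ lies in $[1/3,2/3]$, and its variance is at least $2/9$. By symmetry and Lemma~\ref{lem:variance},
\[
\Pr[f(y)=f(z)=1]=\tfrac13\Pr[S=2]\geq\tfrac13\Var S\geq2\lambda/9 .
\]
Lemma~\ref{lem:walk} now gives a bounded partial assignment that works for $b=0$. The same argument for the polymorphism $1-f$ gives one for $b=1$. By averaging, each of the two can be extended to the union of their domains without decreasing its probability of success.
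\end{proof}

\subsection{Certificates meet}\label{subsec:meet}

We first enlarge $J_f$ so that the two certificates tolerate small changes elsewhere. Let $M=8K$ and $\alpha=\min_{u\in P}p_0(u)$. For $b\in\{0,1\}$, let $h_b$ be the indicator function of the event $f(a_f^b,x)=b$. A set $W\subseteq I\setminus J_f$ with $|W|\leq M$ is \emph{bad for $b$} if some assignment to $W$ lowers the conditional mean of $h_b$ below $0.98$.

If $W$ is bad for $b$, then $\Ex[h_b\mid x_W]$ has variance at least $10^{-4}\alpha^M$. For pairwise disjoint sets $W$ these variances sum to at most $\Var h_b\leq1$. So a family of pairwise disjoint bad sets has at most $10^4\alpha^{-M}$ members.

Choose a maximal such family for each $b$, and let $L(f)$ be the union of $J_f$ and the members of both families. The size of $L(f)$ is bounded independently of $f$, and no bad set is disjoint from $L(f)$. By Lemma~\ref{lem:criterion}, the next lemma completes the proof of Theorem~\ref{thm:nonlinear}.

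\begin{lemma}
If $\pi\colon I\to I'$ is 4-to-1 and injective on $L(f)$, then $\pi(L(f))\cap L(f^\pi)\neq\emptyset$.
\end{lemma}

\begin{proof}
Write $g=f^\pi$ and suppose that $\pi(L(f))\cap L(g)=\emptyset$. We construct random $x^0,x^1\in P^{I'}$ and $y^0,y^1,z\in P^I$. The construction is independent for different $t\in I'$, and in each case $s$ ranges over $\pi^{-1}(t)$.
\begin{itemize}
\item If $t\in J_g$, put $x_t^b=a_g^b(t)$, $y_s^b=\overline{a_g^b(t)}$, and $z_s=0$.
\item If $t=\pi(s_0)$ with $s_0\in J_f$, then $s_0$ is unique and $t\notin J_g$. Put $x_t^b=\overline{a_f^b(s_0)}$, $y_s^b=a_f^b(s_0)$, and $z_s=0$.
\item Otherwise, draw $x_t$ from $p_0$ and $(y_s)_s$ from $p_0^{\pi^{-1}(t)}$. The events ``$x_t\neq0$'' and ``some $y_s\neq0$'' have probabilities at most $1/5$ and $4/5$, so we can couple the two samples to make these events disjoint. Use the same samples for both values of $b$. Put $z_s=\bar x_t$ if $y_s=0$, and $z_s=\bar y_s$ if $y_s\neq0$.
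\end{itemize}
In every coordinate we have a permutation of a triple $(0,u,\bar u)$. Thus $(x^b\circ\pi,y^b,z)\in R^I$ for both values of $b$, with the same $z$.

The input $x^b$ agrees with $a_g^b$ on $J_g$, is fixed on $\pi(J_f)$, and has independent entries distributed as $p_0$ elsewhere. The set $\pi(J_f)$ has size at most $M$ and avoids $L(g)$. Hence $g(x^b)=b$ with probability at least $0.98$.

Similarly, $y^b$ agrees with $a_f^b$ on $J_f$, is fixed on
\[
W=\pi^{-1}\big(J_g\cup\pi(J_f)\big)\setminus J_f,
\]
and has independent entries distributed as $p_0$ elsewhere. We have $|W|\leq8K=M$. The set $W$ avoids $L(f)$, because $\pi(L(f))$ avoids $J_g$ and $\pi$ is injective on $L(f)$. Hence $f(y^b)=b$ with probability at least $0.98$.

With positive probability all four equalities hold. Then $f(x^b\circ\pi)=f(y^b)=b$, and so $f(z)\neq b$, for both $b=0$ and $b=1$. This is a contradiction.
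\end{proof}

\section{Symmetry limits linearity}\label{sec:linear}

By Subsection~\ref{subsec:constr}, Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:sandwich}
Let $\relstr{D}=(D;R)$ be a symmetric ternary structure with $\OneInThree\to\relstr{D}\to\NAE$. Suppose that
\begin{enumerate}
\item[(i)] $\relstr{D}$ has an $r$-ary group of automorphisms for some $r$, or
\item[(ii)] $\relstr{D}$ is $\omega$-categorical and NIP.
\end{enumerate}
Then $\PCSP(\OneInThree,\relstr{D})$ is NP-hard, or $\PCSP(\relstr{P},\NAE)$ is NP-hard for some finite substructure $\relstr{P}$ of $\relstr{D}$. In particular, $\CSP(\relstr{D})$ is NP-hard.
\end{theorem}

Let $\Gamma$ be the $r$-ary group in case (i), and $\Gamma=\Aut(\relstr{D})$ in case (ii). We regard a polymorphism $f$ of $(\OneInThree,\relstr{D})$ as a map on the subsets of $I$. Thus $(f(X),f(Y),f(Z))\in R$ whenever $I$ is the disjoint union of $X$, $Y$, $Z$, and $f^\pi(X)=f(\pi^{-1}(X))$.

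In Subsection~\ref{subsec:weights} we use linear maps to give weights to the coordinates of $f$. If all weights vanish, Theorem~\ref{thm:nonlinear} applies. Subsection~\ref{subsec:few} shows that only boundedly many coordinates can have nonzero weight, and Subsection~\ref{subsec:hard} finishes the proof.

\subsection{Weights}\label{subsec:weights}

Fix a polymorphism $f$ and put $o=f(\emptyset)$. We call $v$ a \emph{complement} of $u$ if $(o,u,v)\in R$. Every value of $f$ has a complement. Let $P_f$ be the least subset of $D$ that contains the image of $f$ and is closed under the following rule.
\begin{equation}\label{eq:rule}
\text{If $x,y\in P_f$, $(x,y,z)\in R$, and $z$ has a complement, then $z\in P_f$.}
\end{equation}
Every element of $P_f$ has a complement, and all its complements are in $P_f$.

A linear map $\ell$ on a substructure containing the image of $f$ is \emph{normalized} if $\ell(o)=0$. Its \emph{weights} are the numbers $w_i=\ell(f(\{i\}))$, $i\in I$, and we write $w(X)=\sum_{i\in X}w_i$.

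\begin{definition}
Let $\Lambda(f)\subseteq\mathbb{R}^I$ be the space of weight vectors of the normalized linear maps on $P_f$. The \emph{support} of $f$ is
\[
L(f)=\{i\in I: w_i\neq0\text{ for some }w\in\Lambda(f)\}.
\]
\end{definition}

The following formula plays the role of the equation $u+a=v$:
\[
\Add(o,u,a,v)\ :\Longleftrightarrow\ \exists c\ \big(R(u,a,c)\wedge R(o,c,v)\big).
\]

\begin{lemma}\label{lem:add}
Let $\ell$ be a normalized linear map on $P_f$ with weights $w$.
\begin{enumerate}
\item[(a)] If $u,a\in P_f$ and $\Add(o,u,a,v)$, then $v\in P_f$ and $\ell(v)=\ell(u)+\ell(a)$.
\item[(b)] If $X\cap Y=\emptyset$, then $\Add(o,f(X),f(Y),f(X\cup Y))$. Consequently, $\ell(f(X))=w(X)$ for every $X\subseteq I$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the witness $c$ and the element $v$ are complements of each other, so both lie in $P_f$ by~(\ref{eq:rule}). Linearity gives $\ell(u)+\ell(a)+\ell(c)=\ell(c)+\ell(v)$. In (b), take $c=f(I\setminus(X\cup Y))$.
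\end{proof}

\begin{lemma}\label{lem:empty}
If $L(f)=\emptyset$, then $\relstr{D}$ has a finite substructure that is complemented and nonlinear.
\end{lemma}

\begin{proof}
Call a finite set $P\subseteq P_f$ \emph{admissible} if it contains the image of $f$, each of its elements can be generated from this image by~(\ref{eq:rule}) without leaving $P$, and each of its elements has a complement in $P$. Every finite subset of $P_f$ lies in an admissible set: add a derivation of each element, and then one complement of each element obtained. The union of two admissible sets is admissible.

A normalized linear map $\ell$ on an admissible set is determined by its weights $w$. Indeed, the argument for Lemma~\ref{lem:add}(b) uses only the image of $f$, so $\ell(f(X))=w(X)$. The sum of $\ell$ over any triple is then $w(I)$, and this determines the value at each element generated by~(\ref{eq:rule}).

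Let $\Lambda_P$ be the space of weight vectors of the normalized linear maps on $P$. It can only shrink as $P$ grows. Choose an admissible $P$ for which its dimension is least. Then every $w\in\Lambda_P$ comes from a unique normalized linear map on each larger admissible set, and these maps combine to a linear map on $P_f$. Hence $\Lambda_P\subseteq\Lambda(f)=\{0\}$. So the substructure on $P$ is nonlinear, and it is complemented with $o$ in the role of $0$.
\end{proof}

\begin{lemma}\label{lem:minor}
If $\pi$ is injective on $L(f)$, then $\pi(L(f))\subseteq L(f^\pi)$.
\end{lemma}

\begin{proof}
We have $f^\pi(\emptyset)=o$, and the image of $f^\pi$ is contained in that of $f$. Thus $P_{f^\pi}\subseteq P_f$. A normalized linear map on $P_f$ with weights $w$ restricts to one on $P_{f^\pi}$ with weights $w(\pi^{-1}(t))$. For $i\in L(f)$ and $t=\pi(i)$, this weight equals $w_i$.
\end{proof}

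\subsection{Supports are small}\label{subsec:few}

In this subsection we prove the following proposition.

\begin{proposition}\label{prop:small}
The size of $L(f)$ is bounded by a constant that depends only on $\relstr{D}$.
\end{proposition}

We begin by finding a highly symmetric minor, as in the method of canonical functions~\cite{Bod21}. A surjection $\sigma\colon\{0,\dots,m-1\}\to\{0,\dots,s-1\}$ is \emph{ordered} if $\min\sigma^{-1}(0)<\dots<\min\sigma^{-1}(s-1)$. Given a partition $B_0,\dots,B_{m-1}$ of $I$, we put
\[
f_\sigma(S)=f\Big(\bigcup_{j:\,\sigma(j)\in S}B_j\Big),\qquad S\subseteq\{0,\dots,s-1\},
\]
and we view $f_\sigma$ as a tuple of length $2^s$.

\begin{lemma}\label{lem:ramsey}
For all $s\leq m$ there is $N$ with the following property. If $|L(f)|\geq N$, then there are $w\in\Lambda(f)$ and a partition $B_0,\dots,B_{m-1}$ of $I$ such that $w(B_j)>0$ for all $j\geq1$, and the tuples $f_\sigma$, for all ordered $\sigma$, lie in one orbit of $\Gamma$.
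\end{lemma}

\begin{proof}
Take $M$ from Theorem~\ref{thm:GR}, where $c$ is the number of orbits of $\Gamma$ on $2^s$-tuples, and let $N=2M+2$. A generic $w\in\Lambda(f)$ is nonzero on all of $L(f)$. After replacing $w$ by $-w$ if necessary, more than $M$ of its entries are positive.

Name $M$ of these coordinates $1,\dots,M$, and treat all the other coordinates together as one element $0$. List the blocks of each partition of $\{0,\dots,M\}$ in the order of their least elements. Color a partition with $s$ blocks by the orbit of the tuple of values of $f$ on the unions of its blocks. Theorem~\ref{thm:GR} gives the required partition. Only $B_0$ contains the element $0$, so the other blocks have positive weight.
\end{proof}

In both cases below, $\ell$ is a normalized linear map on $P_f$ with the weights $w$ given by this lemma.

\begin{proof}[Proof of Proposition~\ref{prop:small} in case (i)]
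Suppose that $L(f)$ is large enough for Lemma~\ref{lem:ramsey} with $s=r+1$ and $m=r+2$. Put $Y=B_1\cup\dots\cup B_r$. We claim that the tuples
\begin{align*}
\mathbf{a}&=\big(o,\ f(B_1),\dots,f(B_r),\ f(Y)\big),\\
\mathbf{b}&=\big(o,\ f(B_1),\dots,f(B_r),\ f(Y\cup B_{r+1})\big)
\end{align*}
lie in the same orbit. Since $\Gamma$ is $r$-ary, it suffices to compare them on at most $r$ positions. If the last position is not among these, the two subtuples are equal. Otherwise the entry $f(B_j)$ is omitted for some $j\in\{1,\dots,r\}$.

For $0\leq k\leq r$, let $\sigma_k$ be the ordered surjection that sends $r+1$ to $k$ and fixes $0,\dots,r$. Evaluate $f_{\sigma_0}$ and $f_{\sigma_j}$ at the empty set, at the singletons $\{i\}$ with $1\leq i\leq r$ and $i\neq j$, and at $\{1,\dots,r\}$. We obtain $\mathbf{a}$ and $\mathbf{b}$, respectively, with the entry $f(B_j)$ deleted. As $f_{\sigma_0}$ and $f_{\sigma_j}$ lie in one orbit, the claim follows.

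Let $\theta\in\Gamma$ map $\mathbf{a}$ to $\mathbf{b}$. Put $u_0=o$ and $u_j=\theta(f(B_1\cup\dots\cup B_j))$ for $1\leq j\leq r$. The automorphism $\theta$ fixes $o$ and each $f(B_j)$, so Lemma~\ref{lem:add}(b) gives $\Add(o,u_{j-1},f(B_j),u_j)$. By Lemma~\ref{lem:add}(a) and induction, $\ell(u_r)=w(Y)$. However, $u_r=f(Y\cup B_{r+1})$, so $\ell(u_r)=w(Y)+w(B_{r+1})>w(Y)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small} in case (ii)]
Let $\Add_q(o,u,a,v)$ be the formula stating that there are elements $u=u_0,u_1,\dots,u_q=v$ with $\Add(o,u_{j-1},a,u_j)$ for $1\leq j\leq q$. Here $o$ is also treated as a variable. An $\omega$-categorical structure has only finitely many definable $4$-ary relations. Hence $\Add_{q_0}$ and $\Add_{q_1}$ are equivalent in $\relstr{D}$ for some $q_0<q_1$.

Put $\varphi_q(a;o,u)=\exists v\,\Add_q(o,u,a,v)$, and note that $\varphi_{q+1}$ implies $\varphi_q$. Since $\relstr{D}$ is NIP, there is $m\geq1$ such that none of the formulas $\varphi_q$, $q<q_1$, shatters $m$ elements. Suppose that $L(f)$ is large enough for Lemma~\ref{lem:ramsey} with $s=3$ and $m+2$ blocks $B_0,\dots,B_{m+1}$.

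Let $u,a\in P_f$ with $\ell(a)\neq0$. Then $\varphi_{q_1}(a;o,u)$ fails, since by Lemma~\ref{lem:add}(a) a witness $v$ would satisfy both $\ell(v)=\ell(u)+q_0\ell(a)$ and $\ell(v)=\ell(u)+q_1\ell(a)$. So there is a largest $q$ for which $\varphi_q(a;o,u)$ holds, and we denote it by $h(u,a)$. This number is less than $q_1$ and depends only on the orbit of $(o,u,a)$.

For $S\subseteq\{2,\dots,m+1\}$ put $Y_S=B_1\cup\bigcup_{j\in S}B_j$, and let $2\leq j\leq m+1$. If $j\notin S$, consider the map that sends $S\cup\{1\}$ to $1$, sends $j$ to $2$, and sends everything else to $0$. It is an ordered surjection. Therefore $h(f(Y_S),f(B_j))$ has the same value $q$ for all pairs with $j\notin S$.

If $j\in S$, then $\Add(o,f(Y_{S\setminus\{j\}}),f(B_j),f(Y_S))$, and so $h(f(Y_S),f(B_j))\leq q-1$. Thus $\varphi_q(f(B_j);o,f(Y_S))$ holds exactly when $j\notin S$. The formula $\varphi_q$ shatters $f(B_2),\dots,f(B_{m+1})$, contrary to the choice of $m$.
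\end{proof}

\subsection{Hardness}\label{subsec:hard}

We can now prove Theorem~\ref{thm:sandwich}. Suppose first that some polymorphism has empty support. Lemma~\ref{lem:empty} gives a finite substructure $\relstr{P}$ of $\relstr{D}$ that is complemented and nonlinear. It maps to $\NAE$ because $\relstr{D}$ does, so $\PCSP(\relstr{P},\NAE)$ is NP-hard by Theorem~\ref{thm:nonlinear}.

Otherwise all supports are nonempty. By Proposition~\ref{prop:small} and Lemma~\ref{lem:minor}, they satisfy the hypothesis of Lemma~\ref{lem:criterion}. Hence $\PCSP(\OneInThree,\relstr{D})$ is NP-hard.

The structure $\relstr{D}$ is a sandwich for both of these promise problems, so $\CSP(\relstr{D})$ is NP-hard in either case. This proves Theorem~\ref{thm:sandwich}, and with it Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

Unless P=NP, no tractable template of the Bodirsky--Pinsker conjecture, and no tractable $\omega$-categorical NIP template, pp-constructs $(\OneInThree,\NAE)$. The hypotheses on the template were used only in Proposition~\ref{prop:small}. The rest of the proof shows that every symmetric sandwich whose CSP is not NP-hard admits polymorphisms from $\OneInThree$ with arbitrarily large supports. In this sense, a tractable sandwich has to carry real linear equations in many variables.

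Large supports are compatible with $\omega$-categoricity. Take the countable atomless Boolean algebra, with the relation saying that three elements partition the top element. An embedding $f$ of the algebra of subsets of $I$ has $L(f)=I$. This structure is homomorphically equivalent to $\OneInThree$, so its CSP is still NP-hard, but it shows that the remaining case of Barto's question needs another argument.

\begin{question}
Let $\relstr{C}$ be an $\omega$-categorical structure that pp-constructs $(\OneInThree,\NAE)$ and satisfies neither (i) nor (ii) of Theorem~\ref{thm:main}. Must $\CSP(\relstr{C})$ be NP-hard?
\end{question}

The bound on the preimages in Theorem~\ref{thm:games} matters in Subsection~\ref{subsec:meet}. It determines how close to the constant $0$ the random inputs have to be, and thereby the size of the certificates. Complements are what allows two random inputs to be completed by a common third one. We do not know whether either ingredient is essential.

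\begin{question}
Does Theorem~\ref{thm:nonlinear} hold for structures with a nonempty relation that are not complemented? Can it be derived from the hardness of ordinary Label Cover?
\end{question}

\end{document}
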